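\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\bA{\mathbf{A}}
\def\bw{\mathbf{w}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}
\def\diam{\mathrm{diam}\,}

\begin{document}

\title{Reciprocal Lie--Trotter formulas for operator means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For the Karcher mean $G$ of positive definite matrices, we show that
$G(A_1^p,\dots,A_m^p)^{1/p}$ converges as $p\to\infty$, and we compute the limit from a
Harder--Narasimhan flag attached to the eigenspaces. The rate of convergence is $\log p/p$,
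which is optimal. The limit gives a sharp lower log-majorization for the mean. We also settle
the limit problem for all Kubo--Ando means, answering a question of Audenaert and Hiai, and
prove convergence for the ALM, BMP, power and geodesic means. Finally, we answer a question of
Bourin and Hiai: the Karcher mean need not be dominated by their logarithmic mean.
\end{abstract}

\section{Introduction}

A mean of positive definite matrices is easy to compute when the matrices commute, and much
of the theory compares it with commuting models. Bourin and Hiai \cite{BH} studied the models
$A^\downarrow$, $A^\uparrow$ obtained by listing the eigenvalues in decreasing or increasing
order. For the geometric mean they recorded the log-majorizations
\begin{equation}\label{F-1.1}
A^\downarrow\,\#\,B^\uparrow\prec_{(\log)}A\,\#\,B\prec_{(\log)}A^\downarrow\,\#\,B^\downarrow ,
\end{equation}
and they extended the right-hand relation to the Karcher mean $G(\bA)=G(\bw;A_1,\dots,A_m)$.
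For recent estimates in terms of eigenvalues, see \cite{Tom,Z}. Such estimates ignore the
eigenvectors, and the left-hand side of \eqref{F-1.1} has no evident analogue for three
matrices. Does a tuple $\bA$ have a commuting model of its own?

One way to look for it is to study
\begin{equation}\label{F-1.2}
M(\bA^p)^{1/p},\qquad \bA^p:=(A_1^p,\dots,A_m^p),
\end{equation}
for a mean $M$. As $p\to0$, the Lie--Trotter formula gives $\exp\sum w_i\log A_i$. The limit
as $p\to\infty$ was found by Kato \cite{Kato} for the arithmetic mean. Audenaert and Hiai
\cite{AuH} asked for such a ``reciprocal Lie--Trotter formula'' for $A\,\#\,B$ and proved
convergence for $2\times2$ matrices; related limits appear in \cite{H1}. For the Karcher mean,
\eqref{F-1.2} decreases in the log-majorization order \cite{AH,Y,H2}, so its eigenvalues
converge. To our knowledge, the limiting eigenvalues and the convergence of the matrices have
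remained undetermined.

Section 2 solves the problem for Kubo--Ando means. Section 3, the main part of the paper,
treats the Karcher mean. Section 4 deduces convergence for the other standard means of several
matrices. In Section 5 we move the matrices far apart in order to disprove the inequality
between the Karcher and logarithmic means that was left open in \cite[Section 5]{BH}.

Let $\bP_n$ be the cone of $n\times n$ positive definite matrices and $\|\cdot\|_\infty$ the
operator norm. The Thompson distance $d(X,Y)$ is the least $r\ge0$ with
$e^{-r}X\le Y\le e^rX$. It is invariant under congruence, and operator monotonicity gives
\begin{equation}\label{F-1.3}
\|\log X-\log Y\|_\infty\le d(X,Y),\qquad d(X^{1/p},Y^{1/p})\le d(X,Y)/p\quad(p\ge1).
\end{equation}
All means below are monotone and positively homogeneous, so that
\begin{equation}\label{F-1.4}
d\bigl(M(X_1,\dots,X_m),M(Y_1,\dots,Y_m)\bigr)\le\max_i d(X_i,Y_i).
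\end{equation}

Fix weights $w_i>0$ with sum $1$. The Karcher mean is the unique solution $X\in\bP_n$ of
$\sum w_i\log(X^{-1/2}A_iX^{-1/2})=0$. It commutes with congruences and with inversion, and it
is monotone \cite{LL}. Yamazaki \cite{Y} proved that $\sum w_i\log A_i\le0$ implies
$G(\bA)\le I$. By scaling and inversion,
\begin{equation}\label{F-1.5}
aI\le\sum_iw_i\log A_i\le bI\quad\Longrightarrow\quad e^aI\le G(\bA)\le e^bI .
\end{equation}

For a Hermitian $H$, let $F_H(t)$ be the span of the eigenvectors with eigenvalues $\ge t$.
Put $F_i:=F_{\log A_i}$. The \emph{degree} of a subspace $V\subset\bC^n$ is
\begin{equation}\label{F-1.6}
\deg V:=\sum_{i=1}^mw_i\sum_{t\in\bR}t\,\bigl\{\dim(V\cap F_i(t))-\dim(V\cap F_i(t+))\bigr\},
\end{equation}
where $F_i(t+):=\bigcup_{s>t}F_i(s)$. Start from $V_0=0$. Let $\mu_k$ be the maximum of the
\emph{slope}
$$
\frac{\deg V-\deg V_{k-1}}{\dim V-\dim V_{k-1}},\qquad V\supsetneq V_{k-1},
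$$
and let $V_k$ be the largest subspace attaining it. This produces the Harder--Narasimhan flag
$0=V_0\subset\dots\subset V_r=\bC^n$, with $\mu_1>\dots>\mu_r$; the construction is recalled in
Section 3. Define $\Lambda=\Lambda(\bw;\bA)\in\bP_n$ to be $e^{\mu_k}$ times the identity on
$V_k\ominus V_{k-1}$.

\begin{theorem}\label{T-1.1}
For every $\bA\in\bP_n^m$ there is a constant $C$ such that
\begin{equation}\label{F-1.7}
C^{-1}p^{-2(n-1)}\Lambda^p\le G(\bA^p)\le C\,p^{2(n-1)}\Lambda^p,\qquad p\ge1.
\end{equation}
Consequently, $G(\bA^p)^{1/p}=\Lambda+O(\log p/p)$ as $p\to\infty$.
\end{theorem}

The flag goes back to \cite{HN}, and to \cite{FW} for vector spaces with several filtrations.
Its connection with inner products is due to Totaro \cite{Tot} and Klyachko \cite{Kl}; see
\cite{KLM} for the viewpoint of symmetric spaces. We use these ideas freely. What is added
here is their connection with matrix means, and the estimates that follow.

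\section{Filtrations and Kubo--Ando means}

A \emph{filtration} of a finite-dimensional space is a decreasing, left-continuous family of
subspaces $F(t)$, $t\in\bR$, equal to the whole space for $t\ll0$ and to $0$ for $t\gg0$. Once
an inner product is chosen, $H\mapsto F_H$ is a bijection from Hermitian operators onto
filtrations. For an invertible $T$ and a Hermitian $K$, define the Hermitian matrix $T\cdot K$
by
$$
F_{T\cdot K}(t)=TF_K(t),\qquad t\in\bR.
$$
Thus $T\cdot K$ has the eigenvalues of $K$, and its eigenvectors come from the Gram--Schmidt
process. This is a group action, and $T\cdot(pK)=p\,(T\cdot K)$ for $p>0$.

\begin{theorem}\label{T-2.1}
Let $\sigma$ be a Kubo--Ando mean \cite{KA} with representing function $h$. Then
$(A^p\,\sigma\,B^p)^{1/p}$ converges as $p\to\infty$ for all $A,B\in\bP_n$ if and only if the
limits
$$
\kappa_-:=\lim_{x\to0}\frac{\log h(x)}{\log x},\qquad
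\kappa_+:=\lim_{x\to\infty}\frac{\log h(x)}{\log x}
$$
exist. In that case put $\varphi(s,t):=s+\kappa_+(t-s)$ for $t\ge s$ and
$\varphi(s,t):=s+\kappa_-(t-s)$ for $t\le s$. The limit $\Lambda$ is determined by
\begin{equation}\label{F-2.1}
F_{\log\Lambda}(r)=\sum_{\varphi(s,t)\ge r}F_{\log A}(s)\cap F_{\log B}(t),
\end{equation}
and $d(A^p\,\sigma\,B^p,\Lambda^p)=o(p)$. For the weighted geometric means this distance is
bounded.
\end{theorem}

The limits $\kappa_\pm$ exist whenever $\log h(e^t)$ is convex or concave. Hence the theorem
covers all the geometrically convex and geometrically concave means considered in \cite{BH}.

The proof rests on the following comparison, in which the constants do not depend on the size
of the eigenvalues.

\begin{lemma}\label{L-2.2}
Let $H,K$ be $n\times n$ Hermitian matrices and let $T$ be invertible.
\begin{itemize}
\item[\rm(a)] If $TF_K(t)\subset F_H(t)$ for all $t$, then $Te^KT^*\le n\|T\|_\infty^2\,e^H$.
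\item[\rm(b)] $d(Te^KT^*,e^{T\cdot K})\le c(T):=\log n+2\log\max\{\|T\|_\infty,\|T^{-1}\|_\infty\}$.
\item[\rm(c)] For $T,T'$ in a compact set of invertible matrices,
$$
\|T\cdot K-T'\cdot K\|_\infty\le C\|T-T'\|_\infty\|K\|_\infty,
$$
where $C$ depends only on that set.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $u$ be a unit eigenvector of $K$ with eigenvalue $t$, and let $P$ be the projection
onto $F_H(t)$. Since $Tu\in F_H(t)$,
$$
e^t\,Tuu^*T^*\le\|T\|_\infty^2\,e^tP\le\|T\|_\infty^2\,e^H .
$$
Sum over an orthonormal eigenbasis of $K$.

(b) Apply (a) to $T$ and to $T^{-1}$.

(c) With $k=\|K\|_\infty$ we have $T\cdot K=-kI+\int_{-k}^kP_{TF_K(t)}\,dt$, where $P_V$ is the
projection onto $V$. The map $(T,V)\mapsto P_{TV}$ is smooth and the Grassmannians are compact.
So it is Lipschitz in $T$ on compact sets, uniformly in $V$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T-2.1}.}\enspace
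Taking $A=I$ and $B=bI$ shows that $\kappa_\pm$ must exist. Assume that they do. They lie in
$[0,1]$, because $h(x)$ is between $1$ and $x$. Thus $\varphi$ is nondecreasing in each
variable.

By the Bruhat decomposition, any two flags are spanned by subsets of a common basis. Hence
there are an invertible $T$ and real vectors $\alpha,\beta$ with
$\log A=T\cdot\diag(\alpha_j)$ and $\log B=T\cdot\diag(\beta_j)$. Lemma \ref{L-2.2}(b),
\eqref{F-1.4} and congruence invariance give
$$
d\bigl(A^p\,\sigma\,B^p,\ T\,\diag(e^{p\alpha_j}\,\sigma\,e^{p\beta_j})\,T^*\bigr)\le c(T),
\qquad p>0 .
$$
Put $\gamma_j:=\varphi(\alpha_j,\beta_j)$. Then
$\log(e^{p\alpha_j}\,\sigma\,e^{p\beta_j})=p\gamma_j+o(p)$, with no error term for a weighted
geometric mean. Define $\log\Lambda:=T\cdot\diag(\gamma_j)$. A second use of Lemma
\ref{L-2.2}(b) yields the distance estimates, and \eqref{F-1.3} yields convergence. Both sides
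of \eqref{F-2.1} are spanned by the columns of $T$ with $\gamma_j\ge r$.\qed

\begin{remark}
If the two eigenflags are in general position, then $\alpha$ and $\beta$ can be taken
oppositely ordered. So $\lim_{p\to\infty}(A^p\,\#\,B^p)^{1/p}$ is generically unitarily
equivalent to the left-hand side of \eqref{F-1.1}.

Convergence also holds for positive semidefinite $A,B$, as considered in \cite{AuH}. One allows
the value $-\infty$ for $\alpha_j,\beta_j,\gamma_j$, and defines $\gamma_j$ as the scalar limit.
Zero eigenvalues contribute nothing in the proof of Lemma \ref{L-2.2}(a). We again obtain
$e^{-o(p)}\Lambda^p\le A^p\,\sigma\,B^p\le e^{o(p)}\Lambda^p$.
\end{remark}

\section{The Karcher mean and Harder--Narasimhan flags}

Formula \eqref{F-1.6} defines a degree on any space $W$ with $m$ filtrations. If $t_0$ is so
small that all $F_i(t_0)=W$, then
\begin{equation}\label{F-3.1}
\deg V=t_0\dim V+\sum_iw_i\int_{t_0}^\infty\dim(V\cap F_i(t))\,dt .
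\end{equation}
So the degree takes finitely many values, and
$$
\deg(V+V')+\deg(V\cap V')\ge\deg V+\deg V' .
$$
This shows that the sum of two maximizers of the slope over $V_{k-1}$ is again a maximizer.
Hence $V_k$ is well defined, and its maximality gives $\mu_{k+1}<\mu_k$.

A subquotient $W/W'$ of $\bC^n$ carries the filtrations $(F_i(t)\cap W+W')/W'$. For these,
$\deg(V/W')=\deg V-\deg W'$ whenever $W'\subset V\subset W$.

Let $W\ne0$ have $m$ filtrations, and let $\mu=\deg W/\dim W$ be its slope. We call $W$
\emph{stable} if $\deg V<\mu\dim V$ for all $0\ne V\subsetneq W$. We call it \emph{balanced}
if, for some inner product, the Hermitian operators $H_i$ of its filtrations satisfy
$\sum w_iH_i=\mu I$.

Together with Theorem \ref{T-1.1} we prove the following criterion for removing the powers of
$p$ from \eqref{F-1.7}.

\begin{theorem}\label{T-3.1}
The distance $d(G(\bA^p),\Lambda^p)$ is bounded for $p\ge1$ if and only if every
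$V_k/V_{k-1}$ is balanced.
\end{theorem}

Before the proofs we give some consequences. The first provides the left-hand side of
\eqref{F-1.1} for any number of matrices.

\begin{cor}\label{C-3.2}
For all $\bA\in\bP_n^m$ and $p>0$,
$$
\Lambda\prec_{(\log)}G(\bA^p)^{1/p}\prec_{(\log)}G(A_1^\downarrow,\dots,A_m^\downarrow),
$$
and $\Lambda$ is the greatest lower bound of this family for log-majorization. In particular,
$\|G(\bA)\|\ge\|\Lambda\|$ for all symmetric norms, and $\|G(\bA)\|_!\le\|\Lambda\|_!$ for all
derived anti-norms in the sense of \cite{BH}.
\end{cor}

\begin{proof}
We have $G(\bA^q)^{1/q}\prec_{(\log)}G(\bA^p)^{1/p}$ for $q\ge p$, by Yamazaki's form of the
Ando--Hiai inequality and antisymmetric tensor powers \cite{Y,BK,H2}. Let $q\to\infty$. The
upper bound and the passage to anti-norms are Proposition 5.3 and Lemma 4.10 of \cite{BH}.
\end{proof}

The next corollary is read off from the definition of $\Lambda$.

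\begin{cor}
We have
$$
\lim_{p\to\infty}\|G(\bA^p)\|_\infty^{1/p}=\max_{V\ne0}\,\exp\frac{\deg V}{\dim V}.
$$
The limit $\Lambda$ is scalar if and only if $V=\bC^n$ attains this maximum. In that case
$\Lambda=\prod_i({\det}^{1/n}A_i)^{w_i}\,I$.
\end{cor}

\begin{example}\label{E-3.4}
The rate $\log p/p$ cannot be improved. For $u\in\bR^2$ put
$$
\hat u:=\begin{pmatrix}u_1&u_2\\u_2&-u_1\end{pmatrix},\qquad X(u):=\sqrt{1+|u|^2}\,I+\hat u .
$$
These are the real matrices of determinant $1$ in $\bP_2$. With the distance $d$ they form a
hyperbolic plane of curvature $-1$, which is closed under Karcher means. For a unit vector
$\xi$,
\begin{equation}\label{F-3.2}
\cosh d\bigl(X(u),e^{R\hat\xi}\bigr)=\cosh R\,\sqrt{1+|u|^2}-\sinh R\ \xi\cdot u .
\end{equation}
Take $A_i=e^{\hat\xi_i}$ for three distinct unit vectors, and $\bw=(\frac12,\frac14,\frac14)$.
Every line has degree $\le0$ and $\deg\bC^2=0$, so $\Lambda=I$.

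Let $X=G(\bA^p)$, $r=d(X,I)$ and $d_i=d(X,A_i^p)$. Then $|d_i-p|\le r$, and $r=O(\log p)$ by
Theorem \ref{T-1.1}. Let $\theta$ be the angle at $X$ between $A_2^p$ and $A_3^p$. The Karcher
equation gives
$$
4d_1^2=(d_2+d_3)^2-2d_2d_3(1-\cos\theta),
$$
whence $1-\cos\theta=O(r/p)$. By the law of cosines, for some $c>0$,
$$
ce^{2p}\le\cosh d(A_2^p,A_3^p)\le e^{2r}+e^{2p+2r}(1-\cos\theta).
$$
Thus $re^{2r}\ge c'p$ with $c'>0$. For large $p$ this gives
$\|X^{1/p}-I\|_\infty\ge r/p\ge\log p/(3p)$.
\end{example}

The proofs need two lemmas. The first is known \cite{Tot,Kl,KLM}. We include a short proof,
which follows the compactness argument used for Brascamp--Lieb data in \cite{BCCT}.

\begin{lemma}\label{L-3.5}
A stable space is balanced.
\end{lemma}

\begin{proof}
Identify the space with $\bC^q$. By \eqref{F-3.1} there are finitely many nonzero subspaces
$E_l$ and numbers $c_l>0$ with
$$
\deg V=t_0\dim V+\sum_lc_l\dim(V\cap E_l).
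$$
For every inner product we have $\sum w_iH_i=t_0I+\sum c_lP_{E_l}$. Let $Z_l$ be an isometry
with range $E_l$, and consider
$$
\Phi(X):=\sum_lc_l\log\det(Z_l^*XZ_l),\qquad X\in\bP_q,\ \det X=1 .
$$

We claim that $\Phi$ has a minimum. Suppose that a minimizing sequence leaves every compact
set. Write $x_1\le\dots\le x_q$ for the eigenvalues of its terms, so that $x_q/x_1\to\infty$.
After passing to a subsequence, the orthonormal eigenbases converge to some $e_1,\dots,e_q$.
Put $U_j:=\mathrm{span}\{e_1,\dots,e_j\}$ and
$$
J_l:=\{j:\dim(E_l\cap U_j)>\dim(E_l\cap U_{j-1})\}.
$$
An echelon basis of $E_l$ shows that the minor of $Z_l$ with rows $J_l$ is nonzero in the basis
$(e_j)$. By the Cauchy--Binet formula, eventually $\det(Z_l^*XZ_l)\ge c\prod_{j\in J_l}x_j$
with $c>0$. Put $\Delta_j:=\deg U_j-\mu j$. Then $\Delta_0=\Delta_q=0$, and $\Delta_j<0$
otherwise. Since $\sum\log x_j=0$,
$$
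\Phi(X)+C\ge\sum_{j=1}^q(\Delta_j-\Delta_{j-1})\log x_j
=\sum_{j=1}^{q-1}(-\Delta_j)\log\frac{x_{j+1}}{x_j}\longrightarrow\infty,
$$
a contradiction.

Use a minimizer as the inner product. Differentiating along $e^{sK}$, with $K$ Hermitian and
traceless, gives $\sum c_l\Tr P_{E_l}K=0$. So $\sum w_iH_i$ is scalar. Its trace is
$\deg\bC^q=\mu q$.
\end{proof}

The second lemma replaces $\bA^p$ by a tuple that is almost block diagonal. Fix a flag
$0=W_0\subsetneq\dots\subsetneq W_\ell=\bC^n$ and an inner product on each $W_j/W_{j-1}$. Write
$\bC^n=\bigoplus_j\bC^{n_j}$ with $n_j=\dim W_j/W_{j-1}$. Choose an invertible $S$ that maps
$\bC^{n_j}$ into $W_j$ and induces a unitary map onto $W_j/W_{j-1}$. Let $H_{ij}$ be the
Hermitian matrix on $\bC^{n_j}$ corresponding to the $i$th filtration of $W_j/W_{j-1}$, and put
$H_i^0:=\bigoplus_jH_{ij}$.

\begin{lemma}\label{L-3.6}
There are block upper triangular matrices $N_i$, with identity diagonal blocks, and a constant
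$C$ with the following property. For $p>0$ and $Y=\bigoplus_jy_jI_{n_j}$ with
$y_1\ge\dots\ge y_\ell$, put
$$
D:=e^{Y/2},\qquad N_i':=D^{-1}N_iD,\qquad K_i:=N_i'\cdot(pH_i^0-Y).
$$
Then
\begin{equation}\label{F-3.3}
d\bigl(G(\bA^p),\ SD\,G(e^{K_1},\dots,e^{K_m})\,DS^*\bigr)\le C .
\end{equation}
If $y_j-y_{j+1}\ge2g\ge0$ for all $j$, then moreover $\|N_i'-I\|_\infty\le Ce^{-g}$ and
\begin{equation}\label{F-3.4}
\|K_i-(pH_i^0-Y)\|_\infty\le Ce^{-g}\,\|pH_i^0-Y\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in\bC^{n_j}$ belong to an orthonormal eigenbasis of $H_{ij}$, with eigenvalue $t$. The
class of $Su$ in $W_j/W_{j-1}$ has a representative in $W_j\cap F_i(t)$. Call it $SN_iu$. This
defines a matrix $N_i$ of the stated form, and $SN_iF_{H_i^0}(t)\subset F_i(t)$. The dimensions
agree, so $\log A_i=(SN_i)\cdot H_i^0$. By Lemma \ref{L-2.2}(b), $A_i^p$ is within distance
$c(SN_i)$ of
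$$
SN_ie^{pH_i^0}N_i^*S^*=SD\,\bigl(N_i'e^{pH_i^0-Y}N_i'^*\bigr)\,DS^* .
$$
Here we used that $D$ commutes with $H_i^0$.

For $j<k$, the $(j,k)$ block of $N_i'$ is that of $N_i$ multiplied by $e^{(y_k-y_j)/2}\le1$.
Hence the $N_i'$ stay in a compact set of invertible matrices, and the bound on $N_i'-I$ holds.
By Lemma \ref{L-2.2}(b), the matrix in parentheses is within bounded distance of $e^{K_i}$. Now
\eqref{F-3.3} follows from \eqref{F-1.4} and congruence invariance, and \eqref{F-3.4} from
Lemma \ref{L-2.2}(c).
\end{proof}

\noindent{\it Proof of Theorem \ref{T-1.1}.}\enspace
We first refine the flag $(V_k)$. Suppose that $V_{k-1}\subset W_{j-1}\subsetneq V_k$, and that
either $W_{j-1}=V_{k-1}$ or $W_{j-1}/V_{k-1}$ has slope $\mu_k$. By the definition of $\mu_k$,
every nonzero subspace of $V_k/W_{j-1}$ has slope $\le\mu_k$, with equality for the whole space.
Choose $W_j/W_{j-1}$ of minimal dimension among those of slope $\mu_k$. It is stable.

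In this way we obtain a flag $(W_j)_{j\le\ell}$ with stable quotients, whose slopes
$\nu_1\ge\dots\ge\nu_\ell$ are the $\mu_k$ with repetitions. Give the quotients the inner
products of Lemma \ref{L-3.5}, and put $\Theta:=\bigoplus_j\nu_jI_{n_j}$. Then
\begin{equation}\label{F-3.5}
\sum_iw_iH_i^0=\Theta,\qquad S\cdot\Theta=\log\Lambda,\qquad
d(Se^{p\Theta}S^*,\Lambda^p)\le c(S).
\end{equation}

For $p\ge1$, apply Lemma \ref{L-3.6} with $y_j:=p\nu_j-2j\log p$ and $g=\log p$. The right-hand
side of \eqref{F-3.4} is bounded, so
$$
\sum_iw_iK_i=\bigoplus_j(2j\log p)I_{n_j}+O(1).
$$
By \eqref{F-1.5},
$$
C^{-1}p^2I\le G(e^{K_1},\dots,e^{K_m})\le Cp^{2\ell}I .
$$
Also $p^{-2\ell}e^{p\Theta}\le D^2\le p^{-2}e^{p\Theta}$. Inserting these bounds in
\eqref{F-3.3} and using \eqref{F-3.5}, we obtain
$$
d(G(\bA^p),\Lambda^p)\le2(\ell-1)\log p+O(1).
$$
Since $\ell\le n$, this proves \eqref{F-1.7}. The last assertion follows from \eqref{F-1.3}.\qed

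\bigskip\noindent{\it Proof of Theorem \ref{T-3.1}.}\enspace
Apply Lemma \ref{L-3.6} to the flag $(V_k)$ itself, with $Y=p\Theta$ and
$\Theta=\bigoplus_k\mu_kI_{n_k}$. The slopes are distinct, so $N_i'\to I$ exponentially fast.
Put $L_i:=H_i^0-\Theta$. Then
$$
K_i=p\,N_i'\cdot L_i=pL_i+o(1).
$$
Put $X_p:=G(e^{K_1},\dots,e^{K_m})$. As before, $S\cdot\Theta=\log\Lambda$. By \eqref{F-3.3},
$d(G(\bA^p),\Lambda^p)$ is bounded exactly when $d(X_p,I)$ is.

If the quotients are balanced, choose their inner products so that $\sum w_iL_i=0$. Then
$d(X_p,I)\to0$ by \eqref{F-1.5}.

Conversely, suppose that $d(X_p,I)$ is bounded. By Lemma \ref{L-2.2}(b) and \eqref{F-1.3},
$$
\log(X_p^{-1/2}e^{K_i}X_p^{-1/2})=p\,(X_p^{-1/2}N_i')\cdot L_i+O(1).
$$
Divide the Karcher equation by $p$, and take a subsequence along which $X_p^{-1/2}\to T$. With
$\tilde L_i:=T\cdot L_i$ we get $\sum w_i\tilde L_i=0$.

Let $U:=T\bC^{n_k}$. The filtrations $U\cap F_{\tilde L_i}(t)$ are isomorphic to those of
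$V_k/V_{k-1}$ shifted by $\mu_k$. So $U$ has degree $0$ with respect to the $F_{\tilde L_i}$.
For any subspace $E$ we have $\Tr P_UP_E\ge\dim(U\cap E)$, with equality only if $P_U$ and $P_E$
commute. By \eqref{F-3.1},
$$
0=\sum_iw_i\Tr P_U\tilde L_i\ge\deg U=0 .
$$
Equality forces $P_U$ to commute with every $\tilde L_i$. Their restrictions to $U$ show that
$V_k/V_{k-1}$ is balanced.\qed

\section{Other means of several matrices}

Call a mean $M$ \emph{tame} if for every $\bA$ there is $M_\infty(\bA)\in\bP_n$ with
$$
d\bigl(M(\bA^p),M_\infty(\bA)^p\bigr)=o(p).
$$
This is the matrix form of Kaimanovich's notion of a regular sequence \cite{Kai}. By
\eqref{F-1.3}, it implies $M(\bA^p)^{1/p}\to M_\infty(\bA)$. The Karcher mean is tame, and so
are the means of Theorem \ref{T-2.1} for which $\kappa_\pm$ exist.

\begin{theorem}\label{T-4.1}
The following means are tame, so that \eqref{F-1.2} converges as $p\to\infty$:
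\begin{itemize}
\item[\rm1.] the power means of Lim and P\'alfia \cite{LP}, of any order $t\in[-1,1]\setminus\{0\}$;
\item[\rm2.] the geometric means of Ando--Li--Mathias \cite{ALM} and Bini--Meini--Poloni \cite{BMP};
\item[\rm3.] the geodesic means $\int G(\bw;\bA)\,d\nu(\bw)$ of \cite{BH}, for any probability
measure $\nu$ on the simplex of weights.
\end{itemize}
\end{theorem}

Different geometric means may have different limits. For the matrices of Example \ref{E-3.4}
with equal weights, the Karcher limit is $I$. For $(A_1\,\#\,A_2)\,\#_{1/3}\,A_3$, Theorem
\ref{T-2.1} gives $A_3^{1/3}$.

The theorem follows from a closure property. Write $\diam\bA:=\max_{i,j}d(A_i,A_j)$.

\begin{prop}\label{P-4.2}
Compositions of tame means are tame, and $M(\bA^{-1})^{-1}$ is tame if $M$ is. If the $M_k$ are
tame and
$$
d(M_k(\bA),M(\bA))\le\varepsilon_k\,\diam\bA\quad\text{for all }\bA,\qquad\varepsilon_k\to0,
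$$
then $M$ is tame.
\end{prop}

\begin{proof}
The first sentence follows from \eqref{F-1.4} and the invariance of $d$ under inversion.

For the second, put $X_p:=M(\bA^p)$ and $\Lambda_k:=(M_k)_\infty(\bA)$. Since
$\diam\bA^p\le2p\max_i\|\log A_i\|_\infty$, there are $\delta_k\to0$ with
$$
\limsup_{p\to\infty}p^{-1}d(X_p,\Lambda_k^p)\le\delta_k .
$$
For $x\ne0$ let
$$
v_k(x):=\max\{t:x\in F_{\log\Lambda_k}(t)\}
=-\lim_{p\to\infty}p^{-1}\log\langle x,\Lambda_k^{-p}x\rangle .
$$
Then $|v_k-v_l|\le\delta_k+\delta_l$. So $v_k$ converges to a bounded function $v$, with
$|v-v_k|\le\delta_k$.

The relations $v(cx)=v(x)$ and $v(x+y)\ge\min\{v(x),v(y)\}$ pass to the limit. Hence the sets
$\{v\ge t\}\cup\{0\}$ form a filtration, say $F_{\log\Lambda}$. We have
$F_{\log\Lambda}(t)\subset F_{\log\Lambda_k}(t-\delta_k)$, and the same with $\Lambda$ and
$\Lambda_k$ exchanged. Lemma \ref{L-2.2}(a) gives
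$d(\Lambda^p,\Lambda_k^p)\le p\delta_k+\log n$. Thus
$\limsup p^{-1}d(X_p,\Lambda^p)\le2\delta_k$ for every $k$.
\end{proof}

\noindent{\it Proof of Theorem \ref{T-4.1}.}\enspace
Weighted arithmetic means of any number of matrices are compositions of two-variable ones,
hence tame.

1. For $0<t\le1$, the power mean is the fixed point of $X\mapsto\sum w_i\,X\,\#_t\,A_i$. This
map contracts $d$ by the factor $1-t$. Its $k$th iterate at $A_1$ is a tame mean, and is within
$(1-t)^k\diam\bA$ of the fixed point. Negative orders are obtained by inversion.

2. We use induction on $m$, the case $m=2$ being $A\,\#\,B$. For $m\ge3$, each of these means is
the common limit of the iteration
$$
A_i\longmapsto M\bigl((A_j)_{j\ne i}\bigr)\,\#_\tau\,A_i .
$$
Here $M$ is the corresponding mean of $m-1$ matrices, and $\tau=0$ for ALM, $\tau=1/m$ for BMP.
Monotonicity and joint homogeneity give
$d(M(\mathbf X),M(\mathbf Y))\le\frac1{m-1}\sum d(X_j,Y_j)$. As $M$ is symmetric, one step
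multiplies the diameter by at most $\frac{1-\tau}{m-1}+\tau\le\frac23$. The entries of the $k$th
iterate are therefore tame means within $(2/3)^k\diam\bA$ of the limit.

3. Barycenters are $1$-Lipschitz from the Wasserstein distance to the Riemannian distance
\cite{St}, and the Riemannian distance lies between $d$ and $\sqrt n\,d$. Hence
$$
d(G(\bw;\bA),G(\bw';\bA))\le\sqrt n\,\|\bw-\bw'\|_1\,\diam\bA .
$$
Cut the simplex into finitely many cells of $\ell^1$-diameter at most $\varepsilon$, and move
the mass of each cell to one of its points. The resulting mean is a finite convex combination
of Karcher means, hence tame. It is within $\sqrt n\,\varepsilon\,\diam\bA$ of the given one.\qed

\section{The logarithmic mean of several matrices}

Let $G_m$ be the Karcher mean with equal weights. The logarithmic mean of \cite{BH} is
$$
L_m(\bA):=\int G(\bw;\bA)\,d\nu_0(\bw),
$$
where $\nu_0$ is the uniform probability on the simplex. One has $G_2\le L_2$, and Bourin and
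Hiai left open whether $G_m\le L_m$ in general. Even the corresponding norm inequality fails.

\begin{theorem}\label{T-5.1}
For every sufficiently large $m$ there is a tuple $\bA\in\bP_2^m$ such that
$\|L_m(\bA)\|<\|G_m(\bA)\|$ for all symmetric norms. In particular,
$G_m(\bA)\not\le L_m(\bA)$.
\end{theorem}

In the next lemma the weights are not normalized, and $G$ is regarded as homogeneous of degree
$0$ in $\bw$. The proof passes to the conformal barycenter of Douady and Earle \cite{DE}.

\begin{lemma}\label{L-5.2}
There are $B_0,\dots,B_3\in\bP_2$ and positive weights $\bw$ at which the $(2,2)$ entry
$g(\bw)$ of $G(\bw;B_0,\dots,B_3)$ is smooth and satisfies $\sum_iw_i\,\partial_i^2g(\bw)<0$.
\end{lemma}

\begin{proof}
We use the notation of Example \ref{E-3.4}. Put
$$
\xi_0=(0,1),\quad\xi_1=(-1,0),\quad\xi_2=(\tfrac35,\tfrac45),\quad\xi_3=(\tfrac35,-\tfrac45),
$$
and $b_i(u):=\log(\sqrt{1+|u|^2}-\xi_i\cdot u)$. With $s=\xi_i\cdot u$,
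$$
b_i(u)=-s+\tfrac12(|u|^2-s^2)+\tfrac12s|u|^2-\tfrac13s^3+O(|u|^4).
$$
Therefore
$$
6b_1+5b_2+5b_3=\tfrac{16}5u_1^2+\tfrac{24}5u_2^2+\tfrac{32}{25}u_1^3-\tfrac{96}{25}u_1u_2^2+O(|u|^4).
$$
For $\lambda$ near $\lambda^*=(0,6,5,5)$, the function $\sum\lambda_ib_i$ thus has a
nondegenerate critical point $u(\lambda)$ near $0$. Let
$\phi(\lambda):=\sqrt{1+|u|^2}-u_1$ be the $(2,2)$ entry of $X(u(\lambda))$.

At $\lambda=(t,6,5,5)$, since $b_0=-u_2+\frac12u_1^2+O(|u|^3)$, we find
$$
u_2=\tfrac5{48}t+O(t^2),\qquad u_1=\tfrac35u_2^2+O(t^3),\qquad
\phi=1-\tfrac1{10}u_2^2+O(t^3).
$$
Hence $\partial_0^2\phi(\lambda^*)<0$.

Now let $B_i:=e^{R_i\hat\xi_i}$, with $R_0=R^2$ and $R_1=R_2=R_3=R$. By \eqref{F-3.2},
$$
\frac{d(X(u),B_i)^2-R_i^2}{2R_i}\longrightarrow b_i(u)\qquad(R\to\infty),
$$
locally uniformly with all derivatives. The Karcher mean is the only critical point of
$\sum w_id(X(u),B_i)^2$. By the implicit function theorem,
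$$
g(\bw)=\phi_R(Rw_0,w_1,w_2,w_3),
$$
where $\phi_R$ is smooth and $\phi_R\to\phi$ in $C^2$ near $\lambda^*$. At
$\bw=(R^{-3/2},6,5,5)$ we obtain
$$
\sum_iw_i\,\partial_i^2g=R^{1/2}\,\partial_0^2\phi_R(R^{-1/2},6,5,5)+O(1)\longrightarrow-\infty .
$$
So any large $R$ will do.
\end{proof}

\noindent{\it Proof of Theorem \ref{T-5.1}.}\enspace
Normalize the weights of Lemma \ref{L-5.2} to have sum $1$; this preserves the inequality.
Choose positive integers $m_i$ with sum $m$ such that $\mathbf v:=(m_i/m)\to\bw$. Let $\bA$ list
each $B_i$ exactly $m_i$ times. The $(2,2)$ entry of $G_m(\bA)$ is then $g(\mathbf v)$.

Under $\nu_0$, the total weights given to $B_0,\dots,B_3$ have the Dirichlet distribution with
parameters $(m_i)$. Its mean is $\mathbf v$, its covariance is
$(v_i\delta_{ij}-v_iv_j)/(m+1)$, and its third absolute central moments are $O(m^{-3/2})$. The
function $g$ is bounded on the simplex and smooth near $\bw$. By homogeneity,
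$\sum v_iv_j\partial_i\partial_jg(\mathbf v)=0$. Taylor's formula gives
$$
L_m(\bA)_{22}=g(\mathbf v)+\frac1{2(m+1)}\sum_iv_i\,\partial_i^2g(\mathbf v)+O(m^{-3/2}),
$$
and this is less than $G_m(\bA)_{22}$ for large $m$.

Both means commute with the congruence by $\diag(\varepsilon,1)$. After this congruence, with
$\varepsilon$ small, we have $\Tr L_m<\|G_m\|_\infty$. For a symmetric norm taking the value $1$
on rank-one projections,
$$
\|L_m\|\le\Tr L_m<\|G_m\|_\infty\le\|G_m\| .\eqno\qed
$$

\section{Concluding remarks}

Up to a power of $p$, the Karcher mean of $\bA^p$ is determined by the eigenvalues of the $A_i$
and the incidences among their spectral subspaces. The angles between these subspaces affect
only the constant in \eqref{F-1.7}.

Several points are not settled here. When some $V_k/V_{k-1}$ is not balanced, we have not found
the exact powers of $p$ that occur. The iterated logarithms of \cite{HKKP}, which arise for
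related gradient flows, suggest a finer expansion. For the means of Theorem \ref{T-4.1} we prove
convergence but give no closed formula for the limit. We also do not know the least $m$ for
which $G_m\le L_m$ fails, nor whether this inequality holds for $m=3$.

Our arguments are finite-dimensional. Formula \eqref{F-2.1} makes sense for bounded operators,
and the degree makes sense in a finite von Neumann algebra. It is natural to ask whether the
limit formulas persist there.

\begin{thebibliography}{99}

\bibitem{AH} T. Ando and F. Hiai, Log majorization and complementary Golden--Thompson type
inequalities, {\it Linear Algebra Appl.} {\bf197/198} (1994), 113--131.

\bibitem{ALM} T. Ando, C.-K. Li and R. Mathias, Geometric means, {\it Linear Algebra Appl.}
{\bf385} (2004), 305--334.

\bibitem{AuH} K. M. R. Audenaert and F. Hiai, Reciprocal Lie--Trotter formula, {\it Linear
Multilinear Algebra} {\bf64} (2016), 1220--1235.

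\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, The Brascamp--Lieb inequalities:
finiteness, structure and extremals, {\it Geom. Funct. Anal.} {\bf17} (2008), 1343--1415.

\bibitem{BK} R. Bhatia and R. L. Karandikar, Monotonicity of the matrix geometric mean,
{\it Math. Ann.} {\bf353} (2012), 1453--1467.

\bibitem{BMP} D. A. Bini, B. Meini and F. Poloni, An effective matrix geometric mean satisfying
the Ando--Li--Mathias properties, {\it Math. Comp.} {\bf79} (2010), 437--452.

\bibitem{BH} J.-C. Bourin and F. Hiai, Jensen and Minkowski inequalities for operator means and
anti-norms, {\it Linear Algebra Appl.} {\bf456} (2014), 22--53.

\bibitem{DE} A. Douady and C. J. Earle, Conformally natural extension of homeomorphisms of the
circle, {\it Acta Math.} {\bf157} (1986), 23--48.

\bibitem{FW} G. Faltings and G. W\"ustholz, Diophantine approximations on projective spaces,
{\it Invent. Math.} {\bf116} (1994), 109--138.

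\bibitem{HKKP} F. Haiden, L. Katzarkov, M. Kontsevich and P. Pandit, Semistability, modular
lattices, and iterated logarithms, {\it J. Differential Geom.} {\bf123} (2023), 21--66.

\bibitem{HN} G. Harder and M. S. Narasimhan, On the cohomology groups of moduli spaces of vector
bundles on curves, {\it Math. Ann.} {\bf212} (1975), 215--248.

\bibitem{H1} F. Hiai, Matrix limit theorems of Kato type related to positive linear maps and
operator means, in {\it Analysis and Operator Theory}, Springer, 2019.

\bibitem{H2} F. Hiai, Log-majorization and matrix norm inequalities with application to quantum
information, arXiv:2402.16067.

\bibitem{Kai} V. A. Kaimanovich, Lyapunov exponents, symmetric spaces and a multiplicative
ergodic theorem for semisimple Lie groups, {\it J. Soviet Math.} {\bf47} (1989), 2387--2398.

\bibitem{KLM} M. Kapovich, B. Leeb and J. Millson, Convex functions on symmetric spaces, side
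lengths of polygons and the stability inequalities for weighted configurations at infinity,
{\it J. Differential Geom.} {\bf81} (2009), 297--354.

\bibitem{Kato} T. Kato, Spectral order and a matrix limit theorem, {\it Linear Multilinear
Algebra} {\bf8} (1979), 15--19.

\bibitem{Kl} A. A. Klyachko, Stable bundles, representation theory and Hermitian operators,
{\it Selecta Math.} {\bf4} (1998), 419--445.

\bibitem{KA} F. Kubo and T. Ando, Means of positive linear operators, {\it Math. Ann.} {\bf246}
(1980), 205--224.

\bibitem{LL} J. Lawson and Y. Lim, Monotonic properties of the least squares mean, {\it Math.
Ann.} {\bf351} (2011), 267--279.

\bibitem{LP} Y. Lim and M. P\'alfia, Matrix power means and the Karcher mean, {\it J. Funct.
Anal.} {\bf262} (2012), 1498--1514.

\bibitem{St} K.-T. Sturm, Probability measures on metric spaces of nonpositive curvature,
{\it Contemp. Math.} {\bf338} (2003), 357--390.

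\bibitem{Tom} M. Tomamichel, Weak log-majorization for negative Lim--P\'alfia power means,
arXiv:2608.08850.

\bibitem{Tot} B. Totaro, Tensor products of semistables are semistable, in {\it Geometry and
Analysis on Complex Manifolds}, World Scientific, 1994, 242--250.

\bibitem{Y} T. Yamazaki, The Riemannian mean and matrix inequalities related to the Ando--Hiai
inequality and chaotic order, {\it Oper. Matrices} {\bf6} (2012), 577--588.

\bibitem{Z} J. Zhou, From majorization to Horn and unitary-orbit inequalities, arXiv:2609.05854.

\end{thebibliography}

\end{document}
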